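\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\Et}{\mathcal E_{\mathbf t}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\gm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\hdim}{\dim_{\mathrm H}}

\begin{document}

\title{Weighted products of partial quotients on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
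Let $\Et(\Psi)$ be the set of $x\in[0,1)$ whose partial quotients satisfy $\prod_{i=0}^{m-1}a_{n+i}^{t_i}(x)\ge\Psi(n)$ infinitely often. Bakhtawar, Hussain, Kleinbock and Wang found its Lebesgue measure and, for $m=2$, its Hausdorff dimension. Bakhtawar and Rams found the dimension for all $m$. We study $\Et(\Psi)$ inside a self-similar set $K$, such as the middle-third Cantor set, for arbitrary $m$, $\bt$ and $\Psi$. Under the open set condition or exponential separation we prove that
$$\hdim\big(K\cap\Et(\Psi)\big)=\hdim K+\hdim\Et(\Psi)-1$$
whenever $\hdim\Et(\Psi)$ exceeds a threshold $s_K<1$ that depends only on $K$. An example shows that a threshold is needed. Under the open set condition we also obtain an explicit zero-infinity law for the corresponding Hausdorff measures. The zero-one law for Lebesgue measure is extended to every self-similar measure.
\end{abstract}

\maketitle

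\section{Statement of Results}

The quality of the rational approximations to an irrational $x\in[0,1)$ can be read from its partial quotients $a_n(x)=\lfloor1/T^{n-1}x\rfloor$, where $Tx=\{1/x\}$ is the Gauss map. For $\bt=(t_0,\dots,t_{m-1})\in\R_{>0}^m$ and $\Psi:\N\to\R_{\ge1}$, put
$$
\Et(\Psi)=\Big\{x\in[0,1):\ \prod_{i=0}^{m-1}a_{n+i}^{t_i}(x)\ge\Psi(n)\ \text{ for infinitely many }n\Big\}.
$$
Its dimension is described by a growth rate $B$ and by the pressure function $P$ of the Gauss map:
$$
\log B=\liminf_{n\to\infty}\frac{\log\Psi(n)}n,\qquad
P(s)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\N^n}q_w^{-2s}.
$$
Here $q_w$ is the denominator of the finite continued fraction with digits $w$.

For $m=1$ the measure of $\Et(\Psi)$ is given by the Borel--Bernstein theorem, and its dimension was found by Wang and Wu \cite{WW}. Products entered the subject through the work of Kleinbock and Wadleigh \cite{KW} on improving Dirichlet's theorem, and Huang, Wu and Xu \cite{HWX} treated equal weights. General weights were introduced in \cite{BHKW}. Let $t_{\max}=\max t_i$ and $\ell=\#\{i:t_i=t_{\max}\}$. We write $\log e\Psi$ rather than $\log\Psi$ so that values of $\Psi$ near $1$ are covered.

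\begin{thm}[Bakhtawar--Hussain--Kleinbock--Wang, 2022]\label{old}
{\rm(a)} The set $\Et(\Psi)$ has Lebesgue measure $0$ or $1$ according as
\begin{equation}\label{series1}
\sum_{n=1}^\infty\frac{(\log e\Psi(n))^{\ell-1}}{\Psi(n)^{1/t_{\max}}}
\end{equation}
converges or diverges.

{\rm(b)} If $m=2$ and $1<B<\infty$, then $\hdim\Et(\Psi)$ is the root of $P(s)=f(s)\log B$, where $f(s)=\min\{s/t_1,\ s^2/(st_0+(1-s)t_1)\}$.
\end{thm}

The case $m\ge3$ of (b) was left open there. It was settled in \cite{BR}, in the wider setting of Gauss-like systems.

\begin{thm}[Bakhtawar--Rams, 2025]\label{BRthm}
Theorem \ref{old}(b) holds for every $m$, with $f(s)$ the minimum of $\max_j\big(sb_j+(2s-1)\sum_{i<j}b_i\big)$ over all $b_i\ge0$ with $\sum t_ib_i=1$.
\end{thm}

Following Mahler \cite{Mah}, one may ask what remains of these theorems when $x$ is confined to a Cantor set. In this paper a \emph{self-similar measure} is a probability measure $\mu=\sum_i\lambda_i(\phi_i)_*\mu$ on $[0,1]$, where all $\lambda_i>0$ and the $\phi_i$ are finitely many invertible affine contractions with no common fixed point. Its support $K$ is a \emph{self-similar set}.

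Simmons and Weiss \cite{SW} showed that $\mu$-almost every point is generic for the Gauss measure, and B\'enard, He and Zhang \cite{BHZ} proved Khintchine's theorem for $\mu$. The closest dimension result that we know is due to He and Liao \cite{HL}. Under the open set condition, they show that the points of $K$ with $|qx-p|<q^{-\tau}$ infinitely often form a set of dimension $\hdim K+\frac2{1+\tau}-1$ when $\tau>1$ is close to $1$. For the middle-third Cantor set this was predicted by Bugeaud and Durand \cite{BD}.

Those results concern typical points, or conditions expressed through the denominator $q$. The set $\Et(\Psi)$ is defined through the index $n$. Its dimension is carried by points whose denominators grow at an atypical rate, and several consecutive digits may have to be large at once.

We first extend Theorem \ref{old}(a). No separation or monotonicity is assumed.

\begin{thm}\label{zeroone}
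For every self-similar measure $\mu$, the measure $\mu(\Et(\Psi))$ is $0$ if \eqref{series1} converges and $1$ if it diverges.
\end{thm}

Our main results concern Hausdorff measure and dimension. For $1/2<s\le1$ define exponents $f_\bt(s)$ and $d_\bt(s)$ as follows. If $m=1$, then $(f_\bt,d_\bt)=(s/t_0,0)$. If $m\ge2$, let $(f',d')$ be the exponents of $\bt'=(t_1,\dots,t_{m-1})$ and put
\begin{equation}\label{rec}
(f_\bt,d_\bt)=\begin{cases}
(f',d')&\text{if }t_0f'<2s-1\quad\text{(Case I)},\\
(f',d'+1)&\text{if }t_0f'=2s-1\quad\text{(Case II)},\\[1ex]
\dfrac{s}{1-s+t_0f'}\,(f',d')&\text{if }t_0f'>2s-1\quad\text{(Case III)}.
\end{cases}
\end{equation}
For $m=2$, $f_\bt$ is the function in Theorem \ref{old}(b).

\begin{thm}\label{main}
Let $K$ be a self-similar set with the open set condition, and let $\delta=\hdim K$. There is $s_K<1$ such that for all $s\in(s_K,1)$ and all $m$, $\bt$, $\Psi$, the measure $\cH^{\delta+s-1}(K\cap\Et(\Psi))$ is $0$ or $\infty$ according as
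\begin{equation}\label{series2}
\sum_{n=1}^\infty e^{nP(s)}\,\frac{(\log e\Psi(n))^{d_\bt(s)}}{\Psi(n)^{f_\bt(s)}}
\end{equation}
converges or diverges.
\end{thm}

For the dimension we can allow overlaps. The system $(\phi_i)$ has \emph{exponential separation} \cite{Ho} if there is $c>0$ such that, for infinitely many $j$, compositions along distinct words of length $j$ either have different derivatives or differ by at least $c^j$ at $0$. This holds when the coefficients are algebraic and there are no exact overlaps.

\begin{thm}\label{dim}
Let $K$ be a self-similar set with the open set condition or exponential separation. There is $s_K<1$ such that for all $m$, $\bt$, $\Psi$ with $\hdim\Et(\Psi)>s_K$,
\begin{equation}\label{codim}
\hdim\big(K\cap\Et(\Psi)\big)=\hdim K+\hdim\Et(\Psi)-1,
\end{equation}
and $\hdim\Et(\Psi)$ is the root of $P(s)=f_\bt(s)\log B$. The hypothesis $\hdim\Et(\Psi)>s_K$ holds whenever $\log B\le t_{\max}P(s_K)$.
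\end{thm}

\begin{rem}
The threshold $s_K$ does not depend on the number of factors or on the weights. It cannot be dropped: in \S\ref{final} we show that \eqref{codim} can fail even when its right side is positive. We do not determine the best threshold.
\end{rem}

The proofs have two main parts. In \S\ref{S3} we deduce from the equidistribution theorem of \cite{BHZ} a Gauss--Kuzmin theorem for $\mu$ with the weight $|(T^n)'|^{1-s}$. This gives Theorem \ref{zeroone} and the upper bounds. For the lower bounds, in \S\ref{S5}, we must also rule out a resonance between $K$ and the nearly periodic pattern of cylinders that follows a large digit. For this we use the curvature of $x\mapsto1/x$ and a theorem of Tsujii \cite{Ts}.

\section{Preliminaries and auxiliary results}\label{S2}

Fix a self-similar measure $\mu$. Throughout, $\theta=1-s$. In \S\ref{S2} and \S\ref{S31}, constants depend only on $\mu$ and its defining system. In particular they do not depend on $s$. Functions on $[0,1]$ are extended by zero, and $\|f\|_\BV$ is the supremum of $|f|$ plus the variation of $f$. Countable sets are ignored in estimates of non-atomic measures.

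\subsection{Hausdorff measure}
We use two standard facts; see \cite{Fa,Ma}. If intervals $J_i$ satisfy $\sum|J_i|^\tau<\infty$, then $\cH^\tau(\limsup J_i)=0$. If a compact set carries a probability measure $\nu$ with $\iint|x-y|^{-\tau}d\nu\,d\nu<\infty$, then its $\cH^\tau$-measure is infinite.

\subsection{Continued fractions}
For $w=(a_1,\dots,a_n)$ let $g_w(y)=[a_1,\dots,a_n+y]$. This is an element of $\Gamma=\mathrm{PGL}_2(\mathbb Z)$, and $I_w=g_w((0,1))$ is an open cylinder of order $n$. On $\tilde I=[-1/4,5/4]$ we have $|g_w'|\asymp q_w^{-2}\le2^{1-n}$. At most $Q^2$ words of a given length have $q_w\le Q$. For $y\in\tilde I\setminus[0,1]$,
\begin{equation}\label{over}
g_w(y)=\begin{cases}
g_{(a_1,\dots,a_n+1)}(y-1)&\text{if }y>1,\\
g_{(a_1,\dots,a_n-1)}(y+1)&\text{if }y<0,\ a_n\ge2,\\
g_{(a_1,\dots,a_{n-1}+1)}\big(-y/(1+y)\big)&\text{if }y<0,\ a_n=1,\ n\ge2.
\end{cases}
\end{equation}
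The arguments on the right lie in $(0,1)$. Hence an irrational number belongs to at most four of the intervals $g_w\tilde I$, $w\in\N^n$.

\subsection{The pressure function}
On $(1/2,1]$ the function $P$ is continuous and decreases strictly from $\infty$ to $0$. Let $\mathcal L_s\psi(y)=\sum_a(a+y)^{-2s}\psi(1/(a+y))$. This operator has a spectral gap on $C^1[0,1]$ and depends analytically on $s$; see \cite{BV}. Thus there is $c_0\in(0,1)$ such that, uniformly for $3/4\le s\le1$,
\begin{equation}\label{gap}
e^{-kP(s)}\mathcal L_s^k\psi=\tau_s(\psi)\,h_s+O\big(e^{-c_0k}\|\psi\|_{C^1}\big).
\end{equation}
Here $\tau_s$ is a linear functional, $h_s\asymp1$ and $\int_0^1h_s=1$. The Gauss measure is $\gm=h_1\,dx$. We set
$$Uf=e^{-P(s)}|T'|^\theta\,f\circ T,\qquad\text{so that}\qquad\int_0^1\psi\,U^kf=e^{-kP(s)}\int_0^1f\,\mathcal L_s^k\psi .$$

\subsection{Self-similar measures}
Let $\sigma$ be an affine copy of $\mu$ whose support has convex hull $[0,1]$. From now on $(\phi_i)_{i\in\mathbb A}$ denotes the system defining $\sigma$. For a word $u$ over $\mathbb A$, let $\phi_u$ be the corresponding composition, $\rho_u=|\phi_u'|$, and $\lambda_u$ the product of the weights.

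Let $\Omega=\mathbb A^\N$, let $\PP$ be the product measure with $\PP[u]=\lambda_u$, and let $\pi:\Omega\to[0,1]$ be the coding map, so that $\pi_*\PP=\sigma$. For $r>0$, let $\cS(r)$ consist of the words $u$ with $\rho_u\le r$ that have no proper prefix with this property. Their cylinders partition $\Omega$.

By \cite[Proposition 2.2]{FL} there is $\alpha\in(0,1]$ such that
\begin{equation}\label{frost}
\sigma(J)\ll|J|^\alpha\quad\text{for every interval }J.
\end{equation}

We need two deeper results. The first is \cite[Theorems C and C$'$]{BHZ}, written for the right action on $\Gamma\backslash\mathrm{PGL}_2(\R)=\mathrm{SL}_2(\mathbb Z)\backslash\mathrm{SL}_2(\R)$.

\begin{thm}[B\'enard--He--Zhang]\label{BHZthm}
Let $\psi_1,\psi_2,\dots$ be independent, identically distributed, increasing affine maps. Suppose that their law has a finite exponential moment, that its support has no common fixed point, and that $\mathbb E\log\psi_1'<0$. Then there is $c>0$ such that, for smooth $h$ on $\Gamma\backslash\mathrm{PGL}_2(\R)$ and uniformly for $x$ in a compact set,
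$$\mathbb E\,h(x\psi_1\cdots\psi_i)=\int h+O\big(e^{-ci}\|h\|_{C^1}\big),$$
where the integral is against the Haar probability measure.
\end{thm}

The second is from \cite{Ts}, in the form given in \cite[Corollary 2.5]{ACWW}.

\begin{thm}[Tsujii]\label{Tsthm}
For every $\epsilon>0$ there is $c>0$ such that, for $R\ge1$, the set $\{|\xi|\le R:|\hat\sigma(\xi)|\ge R^{-c}\}$ is covered by $O(R^\epsilon)$ unit intervals.
\end{thm}

Let $\mathsf B(G,r)$ denote a ball for a left-invariant Riemannian metric on $\mathrm{PGL}_2(\R)$.

\begin{lem}\label{balls}
There is $c_1>0$ such that, for $F,G$ in a fixed compact subset of $\mathrm{PGL}_2(\R)$, $j\ge1$ and $e^{-c_1j}\le r\le1$,
$$\sum_{|u|=j}\lambda_u\,\#\{\gamma\in\Gamma:\gamma F\phi_u\in\mathsf B(G,r)\}\ll jr^3 .$$
\end{lem}

\begin{proof}
Since $\Gamma$ is discrete, each cardinality is $O(h(\Gamma F\phi_u))$ for a bump function $0\le h\le1$ with $\int h\ll r^3$ and $\|h\|_{C^1}\ll1/r$.

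Cut a $\PP$-random sequence after every prefix whose map is increasing. The resulting pieces are independent and identically distributed, and their lengths have an exponential tail. Their maps have no common fixed point, because the non-atomic measure $\sigma$ is stationary for them. So Theorem \ref{BHZthm} applies to these maps.

A word of length $j$ with $\phi_u$ increasing consists of $i\le j$ pieces. For small $c'>0$, Chernoff's bound shows that the words with $i<c'j$ have total weight $O(e^{-c'j})$. The increasing $\phi_u$ therefore contribute
$$\ll j\big(r^3+r^{-1}e^{-cc'j}\big)+e^{-c'j}.$$
This is $O(jr^3)$ if $c_1$ is small. To each word with $\phi_u$ decreasing, append a fixed letter $i_0$ with $\phi_{i_0}$ decreasing. The previous case then applies with $j+1$ and a ball $\mathsf B(G\phi_{i_0},O(r))$.
\end{proof}

The next proof uses Kaufman's linearization argument \cite{Ka}, as adapted to unequal ratios in \cite{ACWW}.

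\begin{lem}\label{modone}
There is $c_2>0$ with the following property. If $X\ge2$ and $g\in C^2[0,1]$ satisfies $|g'|\asymp|g''|\asymp X$, then for $f$ of bounded variation
$$\sum_{v\in\cS(X^{\alpha/3-1})}\lambda_v\Big(\int f(\{g(\phi_vz)\})\,d\sigma(z)\Big)^2\ll\Big(\int_0^1f\Big)^2+X^{-c_2}\|f\|_\BV^2 .$$
\end{lem}

\begin{proof}
Put $L=X^{\alpha/3}$ and $e_{v,k}=\int e^{2\pi ikg(\phi_vz)}d\sigma(z)$. By the inequalities of Koksma and Erd\H os--Tur\'an, the inner integral differs from $\int_0^1f$ by
$$\ll\|f\|_\BV\Big(L^{-1/2}+\sum_{1\le k\le L^{1/2}}\frac{|e_{v,k}|}k\Big).$$
So it suffices to bound $\sum_v\lambda_v|e_{v,k}|^2$ by a fixed negative power of $X$, for $1\le k\le L^{1/2}$.

Linearizing $g$ on $\phi_v[0,1]$ at any point $x$ of that interval gives an error $O(L^2/X)=O(1/L)$. Thus $|e_{v,k}|\le|\hat\sigma(k\rho_vg'(x))|+O(L^{-1/2})$. Averaging over $x$ with respect to $(\phi_v)_*\sigma$ gives
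$$\sum_v\lambda_v|e_{v,k}|^2\ll L^{-1}+\sum_\rho\int|\hat\sigma(k\rho g'(x))|^2d\sigma(x),$$
where $\rho$ runs over the $O((\log X)^{\#\mathbb A})$ distinct values of $\rho_v$.

Let $R=kL$. The function $k\rho g'$ is $O(R)$ and is monotone, with derivative of modulus $\asymp R$. By \eqref{frost}, the preimage of a unit interval has measure $O(R^{-\alpha})$. Theorem \ref{Tsthm} with $\epsilon=\alpha/2$ now bounds each integral by $O(R^{-2c}+R^{-\alpha/2})$.
\end{proof}

\subsection{Magnifying a self-similar measure by the Gauss map}
For $0\le b\le1$ let $\beta_b(y)=y/(1+by)$. Consider maps $F=\beta_b^{-1}\circ\phi$ with $\phi$ affine, and call $|\phi'|$ the \emph{size} of $F$. We have
$$\beta_b(g_a(y))=b'-b'^2\beta_{b'}(y),\qquad b'=\frac1{a+b}.$$
So $g_a^{-1}F$ has the same form, and its size is $(a+b)^2\ge1$ times that of $F$. More generally, $g_w^{-1}$ multiplies the size by $|(\beta_bg_w)'(0)|^{-1}\asymp q_w^2$.

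Let $\epsilon_0=\operatorname{diam}(K)/20$. Let $\cF$ be the set of such maps with size in $[\epsilon_0\min_i\rho_i,\epsilon_0]$ and with $F[0,1]\cap[0,1]\ne\varnothing$. It is a compact subset of $\mathrm{PGL}_2(\R)$. For $F\in\cF$ we have $1/2-\epsilon_0\le1-b\phi\le1+\epsilon_0$ on $[0,1]$. Hence $1\ll|F'|\le1/4$ there, and $F[0,1]\subset\tilde I$. Write
$$\sigma_F=F_*\sigma,\qquad\langle f\rangle_F=\int f(Fz)\,|F'(z)|^\theta\,d\sigma(z).$$
For $f\ge0$ we have $\langle f\rangle_F\asymp\int f\,d\sigma_F$.

Cutting along $\cS(1/20)$ writes $\mu$ as a finite convex combination of measures $\sigma_F$, with $F\in\cF$ affine and $F[0,1]\subset[0,1]$. We call these maps $F$ \emph{initial}.

For $F\in\cF$ put $F_{w,u}=g_w^{-1}F\phi_u$. Let $\cD_n(F)$ be the set of pairs $(w,u)$, with $w\in\N^n$, such that
\begin{itemize}
\item $F_{w,u}$ has size at most $\epsilon_0$, and no proper prefix of $u$ has this property;
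\item $F_{w,u}[0,1]$ meets $[0,1]$.
\end{itemize}
For these pairs $F_{w,u}\in\cF$, $\rho_u\asymp q_w^{-2}$ and $F\phi_u[0,1]\subset g_w\tilde I$. By the observation after \eqref{over},
\begin{equation}\label{four}
\sum_{(w,u)\in\cD_n(F)}\one_{[u]}\le4\qquad\PP\text{-almost everywhere}.
\end{equation}
Let $\Xi_n^F$ be the measure on $\cF$ obtained by placing mass $e^{-nP(s)}\lambda_u\rho_u^{-\theta}$ at $F_{w,u}$ for each $(w,u)\in\cD_n(F)$. Self-similarity and the chain rule give
\begin{equation}\label{decomp}
\langle U^nf\rangle_F=\int\langle f\rangle_G\,d\Xi_n^F(G).
\end{equation}

\begin{lem}\label{moment}
There is $C_0$ such that $\sum_{\cD_n(F)}\lambda_u\rho_u^{-\tau}\le4e^{C_0\tau n}$ for all $F\in\cF$, $n\ge0$ and $0\le\tau\le\alpha/4$.
\end{lem}

\begin{proof}
Take first $\tau=\alpha/4$ and $n=1$. By \eqref{four} and \eqref{frost}, the digits in $[X,2X)$ contribute
$$\ll X^{\alpha/2}\sigma_F([0,2/X])\ll X^{-\alpha/2}.$$
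So the sum is at most a constant $C\ge1$. Every pair in $\cD_{n+1}(F)$ has the form $(wa,uv)$ with $(w,u)\in\cD_n(F)$ and $(a,v)\in\cD_1(F_{w,u})$. Hence the sum for general $n$ is at most $C^n$. For $\tau=0$ it is at most $4$, and H\"older's inequality gives the other values of $\tau$.
\end{proof}

\section{Proof of Theorem \ref{zeroone}}\label{S3}

\subsection{A weighted Gauss--Kuzmin theorem}\label{S31}
Put $\|\Phi\|_*=\sup\{|\int_0^1\Phi\psi|:\|\psi\|_{C^1}\le1\}$. The next lemma passes from smallness against Lebesgue measure to smallness against $\sigma_F$. Its second step is a mean-square estimate over a group, in the manner of the intersection theorems of Kahane and Mattila; see \cite[Chapter 13]{Ma}.

\begin{lem}\label{smooth}
There is $c_3>0$ such that, for $0\le\theta\le\alpha/8$, $F\in\cF$, $n\ge1$ and real $\Phi$ with $|\Phi|\le1$,
$$|\langle U^n\Phi\rangle_F|\ll ne^{C_0\theta n}\big(\|\Phi\|_*^{\alpha/6}+e^{-c_3n}\|\Phi\|_\BV\big).$$
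\end{lem}

\begin{proof}
We may assume that $n$ is large. Fix a smooth $\chi\ge0$ on $\mathrm{PGL}_2(\R)$ that equals $1$ near $\cF$ and has compact support consisting of maps with no pole in $[0,1]$. On this support let $H(G)=\langle\Phi\rangle_G$. Then
\begin{equation}\label{hold}
|H(G_1)-H(G_2)|\ll\operatorname{dist}(G_1,G_2)^\alpha\|\Phi\|_\BV .
\end{equation}
For indicators of intervals this follows from \eqref{frost}, and the general case follows by superposition.

\emph{Step 1: reduction to Haar measure.} By \eqref{decomp}, Cauchy--Schwarz and Lemma \ref{moment},
$$|\langle U^n\Phi\rangle_F|^2\le4e^{2C_0\theta n}\sum_{\cD_n(F)}\lambda_uH(F_{w,u})^2 .$$
All words here have $|u|\gg n$, since $\rho_u\ll2^{-n}$. By Lemma \ref{moment} with $\tau=\alpha/4$, those with $|u|>Cn$ have total weight $O(e^{-n})$ for a suitable $C$.

For the other words, use \eqref{hold} to compare $H(F_{w,u})^2$ with the average of $H^2$ on $\mathsf B(F_{w,u},r)$, where $r=e^{-cn}$ and $c$ is small. Then apply Lemma \ref{balls} to each of the $O(n)$ lengths $|u|$. We obtain
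$$\sum_{\cD_n(F)}\lambda_uH(F_{w,u})^2\ll n^2\int\chi H^2\,dG+(r^{2\alpha}+e^{-n})\|\Phi\|_\BV^2 .$$

\emph{Step 2: the mean square.} We have
$$\int\chi H^2\,dG=\iint\Big(\int\chi(G)\,|G'(z)G'(z')|^\theta\,\Phi(Gz)\Phi(Gz')\,dG\Big)d\sigma(z)\,d\sigma(z').$$
Pairs with $|z-z'|<\eta$ contribute $O(\eta^\alpha)$. For any other pair, use the coordinates
$$G(\zeta)=y'+\frac{a(\zeta-z')}{1+b(\zeta-z')},$$
in which Haar measure is $a^{-2}\,dy'\,da\,db$. On the support of $\chi$, the quantities $y'$, $a^{\pm1}$, $b$ and $(1+b(z-z'))^{\pm1}$ are bounded.

Fix $y'$ and $b$. Then $Gz'=y'$ is fixed, while $Gz$ is an affine function of $a$ whose slope has modulus $\gg\eta$. The factor $\chi(G)|G'(z)G'(z')|^\theta a^{-2}$ has bounded $C^1$-norm in $a$. Changing the variable from $a$ to $Gz$ shows that the integral in $a$ is $O(\eta^{-2}\|\Phi\|_*)$.

The choice $\eta=\|\Phi\|_*^{1/3}$ gives $\int\chi H^2\,dG\ll\|\Phi\|_*^{\alpha/3}$, and the lemma follows.
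\end{proof}

Call $F\in\cF$ \emph{good} if $\sigma_F([0,1])\ge1/8$.

\begin{pro}\label{GK}
There are $\theta_0\in(0,\alpha/8]$ and $\kappa>0$ such that, for $0\le\theta\le\theta_0$, $F\in\cF$, $n\ge0$ and $f$ of bounded variation,
$$\langle U^nf\rangle_F=Z_\theta(F)\int_0^1fh_s+O\big(e^{-\kappa n}\|f\|_\BV\big).$$
Here $0\le Z_\theta(F)\ll1$ and $Z_0(F)=\sigma_F([0,1])$. If $F$ is good, then $Z_\theta(F)\gg1$.
\end{pro}

\begin{proof}
The integral of $q_k^{\alpha/2}$ over $[0,1]$ grows at most exponentially in $k$. For $\sigma_G$ this holds uniformly in $G\in\cF$, by Lemma \ref{moment}. For Lebesgue measure it holds because $\sum_{w\in\N^k}q_w^{-3/2}\le\zeta(3/2)^k$. So there is $C_1$ such that the sets $R_k=\{q_k>e^{C_1k}\}$ satisfy
\begin{equation}\label{tail}
\int_{R_k}q_k^{\alpha/4}\,d\sigma_G+\int_{R_k}q_k^{\alpha/4}\,dx\ll e^{-k}.
\end{equation}

Let $\|f\|_\BV\le1$ and put
$$\Phi=U^{k+1}f-\Big(\int_0^1fh_s\Big)U^k1 .$$
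By \eqref{gap}, $\|\Phi\|_*\ll e^{-c_0k}$. Form $\Phi_1$ by setting the first term equal to zero on $R_{k+1}$ and the second term equal to zero on $R_k$. Only $O(e^{2C_1k})$ cylinders remain. With \eqref{tail} this gives
$$\|\Phi_1\|_\infty\ll e^{2C_1\theta k},\quad\|\Phi_1\|_\BV\ll e^{3C_1k},\quad\|\Phi_1\|_*\ll e^{-c_0k},\quad\sup_{G\in\cF}\langle|\Phi-\Phi_1|\rangle_G\ll e^{-k}.$$
Apply Lemma \ref{smooth} to a multiple of $\Phi_1$, and apply \eqref{decomp} and Lemma \ref{moment} to $\Phi-\Phi_1$. We get
$$|\langle U^j\Phi\rangle_F|\ll je^{\theta(C_0j+2C_1k)}\big(e^{-\alpha c_0k/6}+e^{3C_1k-c_3j}\big).$$

Take $k=\lfloor cn\rfloor$ and $j=n-k$, with $c>0$ small in terms of $C_1$ and $c_3$. The last bracket then decays exponentially in $n$, at a rate independent of $\theta$. Thus, for small $\theta_0$ and some $\kappa>0$,
$$\langle U^{n+1}f\rangle_F=\langle U^n1\rangle_F\int_0^1fh_s+O(e^{-\kappa n}).$$
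Bounded $n$ are covered by Lemma \ref{moment}. Taking $f=1$ shows that $\langle U^n1\rangle_F$ converges at this rate to a bounded limit $Z_\theta(F)$. The asymptotic formula follows, as does the value of $Z_0(F)$.

For good $F$ we have $\langle1\rangle_F\ge c'>0$. Since $|(T^n)'|\ge1$, it follows that $Z_\theta(F)\ge c'e^{-nP(s)}-Ce^{-\kappa n}$ for every $n$. Fix $n$ with $Ce^{-\kappa n}\le c'/4$, and then decrease $\theta_0$ so that $e^{-nP(1-\theta_0)}\ge1/2$.
\end{proof}

Call a countably supported measure $\Xi$ on $\cF$ \emph{$\eta$-flat} if $\int\sigma_G(J)\,d\Xi(G)\le|J|+\eta$ for every interval $J$. It suffices to test $J\subset\tilde I$. Such a measure has total mass at most $3/2+\eta$.

\begin{cor}\label{flat}
For $0\le\theta\le\theta_0$, $F\in\cF$ and every interval $J\subset\tilde I$,
$$\sum_{w\in\N^n}q_w^{2\theta}\sigma_F(g_wJ)\ll e^{nP(s)}\big(|J|+e^{-\kappa n}\big).$$
In particular, $\Xi_n^F$ is a bounded multiple of an $e^{-\kappa n}$-flat measure.
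\end{cor}

\begin{proof}
For $n\le1$ use the proof of Lemma \ref{moment}. For $J\subset[0,1]$ apply Proposition \ref{GK} to $\one_J$. The parts of $J$ outside $[0,1]$ reduce to this case by \eqref{over}. Indeed, each line of \eqref{over} changes $w$ injectively, and it changes $q_w$ and $|J|$ by bounded factors.
\end{proof}

\subsection{The zero-one law}
Let $A_\bt(Y)$ be the union of the cylinders $I_{(a_1,\dots,a_m)}$ with $a_1^{t_0}\cdots a_m^{t_{m-1}}\ge Y$. Put $A_n=A_\bt(\Psi(n+1))$ and $Q_n=T^{-n}A_n$, so that $\Et(\Psi)=\limsup Q_n$. By \cite[Lemma 3.2]{BHKW}, $\sum\gm(A_n)$ converges exactly when \eqref{series1} does. It suffices to treat $\sigma_F$ for an initial $F$. We take $\theta=0$ and allow constants to depend on $m$.

Put $\kappa'=\kappa/(2C_1+1)$. If $A$ is a union of cylinders of order $k\le\kappa'n$, then
\begin{equation}\label{TV}
\sigma_G(T^{-n}A)=\sigma_G([0,1])\,\gm(A)+O(e^{-\kappa'n})\qquad(G\in\cF).
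\end{equation}
To see this, we may assume that $k=\lfloor\kappa'n\rfloor$. The indicators of $A\setminus R_k$ and of $R_k$ have variation $O(e^{2C_1k})$, and $\gm(R_k)\ll e^{-k}$. Applying Proposition \ref{GK} to both gives \eqref{TV}.

In particular $\sigma_F(Q_n)=\gm(A_n)+O(e^{-\kappa'n})$. This settles the convergence case.

Now let $n<n'$. If $n'-n+m\le\kappa'n$, then \eqref{TV} and the exponential mixing of $\gm$ (see \cite{Ph}) give
$$\sigma_F(Q_n\cap Q_{n'})\le\gm(A_n)\gm(A_{n'})+O\big(e^{-c(n'-n)}\gm(A_{n'})+e^{-\kappa'n}\big).$$
Otherwise $l=n'-n-m\gg n'$, apart from finitely many pairs. Summing over the $(w,u)\in\cD_{n+m}(F)$ with $I_w\subset Q_n$, we get from \eqref{TV} and \eqref{four}
$$\sigma_F(Q_n\cap Q_{n'})=\sum\lambda_u\,\sigma_{F_{w,u}}(T^{-l}A_{n'})=\sigma_F(Q_n)\gm(A_{n'})+O(e^{-cn'}).$$
Hence, with $\Sigma_M=\sum_{n\le M}\gm(A_n)$, the function $\sum_{n\le M}\one_{Q_n}$ has mean $\Sigma_M+O(1)$ and variance $O(\Sigma_M+1)$. If $\Sigma_M\to\infty$, Chebyshev's inequality gives $\sigma_F(\limsup Q_n)=1$. This proves Theorem \ref{zeroone}. \qed

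\section{Hausdorff measure of $K\cap\Et(\Psi)$: an upper bound}\label{S4}

In this section and the next we fix $s$ such that
\begin{equation}\label{small}
0<\theta\le\min\{\theta_0,\ \alpha^2/16,\ c_2/16\},\qquad32P(s)\le\alpha\kappa .
\end{equation}
These conditions hold on an interval $(s_\mu,1)$ that does not depend on $m$, $\bt$ or $\Psi$. We write $P=P(s)>0$. Implied constants may now depend on $s$ and $\bt$, but never on $\Psi$.

Define
$$W_\bt(Y)=Y^{f_\bt(s)}(\log eY)^{-d_\bt(s)}\qquad(Y\ge1).$$
This function is continuous, equals $1$ at $Y=1$, and tends to infinity. The series \eqref{series2} is $\sum e^{nP}/W_\bt(\Psi(n))$.

For $m\ge2$ put $W=W_\bt(Y)$ and $V=W_{\bt'}(Y)$. In Cases I, II and III of \eqref{rec} we have, respectively,
\begin{equation}\label{WV}
V=W,\qquad V=W\log eY,\qquad V=W^{(1-s+t_0f')/s}.
\end{equation}
In all three cases $t_0f_\bt<s$. So, for large $Y$ and $1\le a\le2Y^{f_\bt/s}$, the number $Y/a^{t_0}$ exceeds a fixed positive power of $Y$, and
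\begin{equation}\label{Wa}
W_{\bt'}(Y/a^{t_0})\asymp a^{-t_0f'}V .
\end{equation}

\begin{lem}\label{cover}
Let $Y\ge1$ and $W=W_\bt(Y)$. The set $A_\bt(Y)$ is covered by intervals $J\subset[0,1]$ with $\sum|J|^s\ll1/W$ and with every $|J|\gg W^{-8}$.
\end{lem}

\begin{proof}
We use induction on $m$, and we may assume that $Y$ is large. Let $X=W^{1/s}$. The interval $[0,1/X]$ covers $\{a_1\ge X\}$ at cost $1/W$. This suffices when $m=1$.

Let $m\ge2$. For each digit $a<X$ choose $Y_a\in[1,Y/a^{t_0}]$ with
$$W_{\bt'}(Y_a)=\min\big\{W_{\bt'}(Y/a^{t_0}),\ Wa^{-1/4}\big\}.$$
Cover $A_\bt(Y)\cap I_a$ by the image under $g_a$ of the cover of $A_{\bt'}(Y_a)$. These intervals have length $\gg a^{-2}(Wa^{-1/4})^{-8}=W^{-8}$. By \eqref{Wa}, their total cost is
$$\ll\frac1V\sum_{a<X}a^{t_0f'-2s}+\frac1W\sum_aa^{1/4-2s}.$$
The second sum converges. The first is $O(1)$, $O(\log Y)$ and $O(X^{1-2s+t_0f'})$ in Cases I, II and III respectively. By \eqref{WV}, the cost is $O(1/W)$ in each case.
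\end{proof}

\begin{pro}\label{upper}
Let $\delta>\theta$, and suppose that $\mu([x-r,x+r])\gg r^\delta$ for $x\in K$ and $0<r\le1$. If \eqref{series2} converges, then $\cH^{\delta-\theta}(K\cap\Et(\Psi))=0$.
\end{pro}

\begin{proof}
Choose $Y_n\in[1,\Psi(n+1)]$ with
$$W_n:=W_\bt(Y_n)=\min\{W_\bt(\Psi(n+1)),\,e^{2nP}\}.$$
Then $\sum e^{nP}/W_n<\infty$. Let $J$ belong to the cover of $A_\bt(Y_n)$ given by Lemma \ref{cover}. By \eqref{small}, $|J|\gg e^{-16nP}\ge e^{-\kappa n}$. Let $J^*\subset\tilde I$ be the $|J|/4$-neighbourhood of $J$.

If $g_wJ$ meets $K$, then $\mu(g_wJ^*)\gg|g_wJ|^\delta$. Corollary \ref{flat}, applied to the initial maps, therefore gives
$$\sum_{\substack{w\in\N^n\\ g_wJ\cap K\ne\varnothing}}|g_wJ|^{\delta-\theta}\ll|J|^{-\theta}\sum_{w\in\N^n}q_w^{2\theta}\mu(g_wJ^*)\ll e^{nP}|J|^s .$$
The sum of these bounds over $J$ and $n$ is finite. Every point of $K\cap\Et(\Psi)$ lies in such an interval $g_wJ$ for infinitely many $n$.
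\end{proof}

\section{Hausdorff measure of $K\cap\Et(\Psi)$: a lower bound}\label{S5}

\begin{pro}\label{lower}
Let $\delta>\theta$, and suppose that $\mu(J)\ll|J|^\delta$ for all intervals $J$. If \eqref{series2} diverges, then $\cH^{\delta-\theta}(K\cap\Et(\Psi))=\infty$.
\end{pro}

We place a density $\varphi$ on $A_\bt(Y)$ and estimate an energy of $U^n\varphi$. Averaging over $n$ then gives measures of bounded energy, from which we build a Cantor set.

\subsection{A mass distribution on $A_\bt(Y)$}
For $X$ a power of $2$, let $\Delta_X=\bigcup_{X\le a<2X}I_a$. For large $Y$, with $W=W_\bt(Y)$, define recursively
\begin{equation}\label{phi}
\varphi=\varphi_{\bt,Y}=\frac1N\sum_{X\in\cX}X\,\one_{\Delta_X}\cdot\varphi_X\circ T,\qquad N=\#\cX .
\end{equation}
If $m=1$, put $\varphi_X=1$ and $W_X=1$. If $m\ge2$, put $\varphi_X=\varphi_{\bt',Y/X^{t_0}}$ and $W_X=W_{\bt'}(Y/X^{t_0})$. The set $\cX$ consists of
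\begin{itemize}
\item the number $1$, in Case I;
\item all powers of $2$ in $[V,V^{1/s}]$, in Case II;
\item the power of $2$ in $[W^{1/s},2W^{1/s})$, in Case III and when $m=1$.
\end{itemize}

By \eqref{WV} and \eqref{Wa}, we have $W_X=W$ in Case I and $W_X\asymp X^\theta$ in Case III. In Case II we have $N\asymp\log Y$ and $X^{2s-1}W_X\asymp V\asymp NW$. Consequently, outside Case I,
\begin{equation}\label{par1}
W\ll X\ll W^{1+2\theta},\qquad X^s\ll NW,\qquad W_X\ll X^{2\theta},
\end{equation}
and in every case
\begin{equation}\label{par2}
X^{2s-1}W_X\ll NW,\qquad X^2W_X^4\ll W^4 .
\end{equation}

\begin{lem}\label{dens}
The function $\varphi$ is a finite positive combination of indicators of cylinders of order $m$ contained in $A_\bt(Y)$. It vanishes outside an interval of length $O(1/W)$, and
$$\int_0^1\varphi\asymp1,\qquad\|\varphi\|_\BV\ll W^4,\qquad\|\varphi\|_\infty\ll W^{1+\alpha/2}.$$
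\end{lem}

\begin{proof}
We use induction on $m$. The first assertion and the value of the integral follow from \eqref{phi}. In Case I the other assertions are inherited from $\varphi_X$. In the remaining cases the support lies in $[0,1/\min\cX]$. By \eqref{par1} and \eqref{par2},
$$\|\varphi\|_\BV\ll\max_\cX X^2W_X^4\ll W^4,\qquad\|\varphi\|_\infty\ll\max_\cX XW_X^2\ll W^{(1+2\theta)(1+4\theta)}.$$
The last exponent is at most $1+7\theta\le1+\alpha/2$.
\end{proof}

\subsection{Energy and its decomposition into levels}
For a measure $\nu$ on $\Omega$ put
$$\cI(\nu)=\int_0^1\sum_{u\in\cS(r)}\frac{\nu[u]^2}{\lambda_u}\;r^{\theta-1}\,dr .$$
For $f\ge0$ and $F\in\cF$ put
$$\|f\|_{F,r}^2=\sum_{u\in\cS(r)}\lambda_u\Big(\int f(F\phi_uz)\,d\sigma(z)\Big)^2 .$$
Thus $\|f\|_{F,r}$ is the $L^2(\PP)$-norm of the conditional expectation of $f\circ F\circ\pi$ on the partition $\cS(r)$. It satisfies the triangle inequality and is non-increasing in $r$. Because $f\ge0$, it changes by a bounded factor when $r$ does.

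A \emph{block} is an interval of one of the forms
$$\{a_1\ge L\}\quad(\text{a \emph{tail block}}),\qquad\{iL\le a_1<(i+1)L\}\quad(\text{a \emph{finite block}}),$$
where $L\in\{1,2,4,\dots\}$ and $i\ge1$. A finite block lies in one $\Delta_X$, with $X\ge L$, and has length $\asymp L/X^2$. The intervals $g_wJ$, with $w$ any word and $J$ a block, form a binary tree with root $[0,1]$. Each child in this tree has length comparable to that of its parent. Define
$$E_j(f,F)=\sum_{w\in\N^j}\ \sum_{J\text{ a block}}|g_wJ|^\theta\,\|f\one_{g_wJ}\|^2_{F,|g_wJ|}.$$
The square root of $E_j$ also satisfies the triangle inequality.

\begin{lem}
For $f\ge0$, $F\in\cF$, $n,i\ge0$ and $w\in\N^n$,
\begin{align}
\cI\big((f\circ F\circ\pi)\PP\big)&\ll\sum_{j\ge0}E_j(f,F),\label{levels}\\
E_{n+i}(\one_{I_w}f\circ T^n,F)&\asymp q_w^{-2\theta}\sum_{u:(w,u)\in\cD_n(F)}\lambda_uE_i(f,F_{w,u}),\label{scale1}\\
E_{n+i}(U^nf,F)&\asymp e^{-nP}\int E_i(f,G)\,d\Xi_n^F(G).\label{scale2}
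\end{align}
\end{lem}

\begin{proof}
For $r<1$, the maximal intervals $Q$ of the tree with $|Q|\le r$ partition $[0,1]$ and have length $\asymp r$. Each $F\phi_u[0,1]$ with $u\in\cS(r)$ meets $O(1)$ of them. So $\|f\|_{F,r}^2\ll\sum_Q\|f\one_Q\|^2_{F,|Q|}$. Integrating in $r$ gives \eqref{levels}.

For $r\le1$, grouping words according to their prefix $u$ with $(w,u)\in\cD_n(F)$ gives
$$\|\one_{I_w}f\circ T^n\|^2_{F,r|I_w|}\asymp\sum_u\lambda_u\|f\|^2_{F_{w,u},r}.$$
Applying this to $f\one_J$ with $r=|J|$ gives \eqref{scale1}.

Finally, $E_{n+i}$ is additive over cylinders of order $n$, and $U^nf\asymp e^{-nP}q_w^{2\theta}f\circ T^n$ on $I_w$. This gives \eqref{scale2}.
\end{proof}

\subsection{The energy of $\varphi$}

\begin{lem}\label{cluster}
Outside Case I, let $X\in\cX$ and $f_X=\one_{\Delta_X}\varphi_X\circ T$. For $G\in\cF$, with $L$ running over powers of $2$,
$$\sum_{1\le L\le X}(L/X)^\theta\|f_X\|^2_{G,L/X^2}\ll(1+X^{-\theta}W_X)\,\sigma_G([0,2/X]).$$
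\end{lem}

\begin{proof}
Consider the $u\in\cS(1/X)$ for which $G\phi_u[0,1]$ meets $\Delta_X$. These intervals lie in $[1/(4X),2/X]$, so the words have total weight at most $\sigma_G([0,2/X])$.

Fix such a $u$ and put $g(z)=1/G(\phi_uz)$. Writing $G=\beta_b^{-1}\circ\phi$, we have $g=1/\psi-b$ with $\psi=\phi\circ\phi_u$ affine and $\psi\asymp|\psi'|\asymp1/X$. Hence $|g'|\asymp|g''|\asymp X$. Set
$$M(L)=\sum_{v\in\cS(L/X)}\lambda_v\Big(\int\varphi_X(\{g(\phi_vz)\})\,d\sigma(z)\Big)^2 .$$
This is non-increasing in $L$. It suffices to prove that $\sum_L(L/X)^\theta M(L)\ll1+X^{-\theta}W_X$.

Let $L_0=X^{\alpha/3}$. We have $\|\varphi_X\|_\BV^2\ll W_X^8\ll X^{16\theta}\le X^{c_2}$, so Lemma \ref{modone} gives $M(L_0)\ll1$. The terms with $L\ge L_0$ therefore contribute $O(1)$. Also
$$\int\varphi_X(\{g\})\,d\sigma\le M(L_0)^{1/2}\ll1 .$$

If $v\in\cS(1/X)$, then $|(g\circ\phi_v)'|\asymp1$. By Lemma \ref{dens}, the function $\varphi_X(\{g\circ\phi_v\})$ is $O(W_X^{1+\alpha/2})$ and is supported on $O(1)$ intervals of length $O(1/W_X)$. By \eqref{frost} its integral is $O(W_X^{1-\alpha/2})$. With the last display, this gives $M(1)\ll W_X^{1-\alpha/2}$. So the terms with $L<L_0$ contribute
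$$\ll X^{\theta\alpha/3-\theta}\,W_X^{1-\alpha/2}\le(X^{-\theta}W_X)^{1-\alpha/2}\le1+X^{-\theta}W_X,$$
as required.
\end{proof}

\begin{lem}\label{local}
If $\Xi$ is $W^{-4}$-flat, then $\int E_i(\varphi,G)\,d\Xi(G)\ll2^{-\theta i}W$ for every $i\ge0$.
\end{lem}

\begin{proof}
We use induction on $m$, starting from $m=0$ with $\varphi=1$ and $W=1$. In that case $\|\one_Q\|_{G,r}^2\le\sigma_G(Q)$ for every interval $Q$. The lengths of the tree intervals containing a given point decrease geometrically. Hence $E_i(1,G)\ll\max_{w\in\N^i}|I_w|^\theta\ll2^{-\theta i}$.

Now let $m\ge1$ and $i\ge1$. For $X\in\cX$, define a measure $\Xi_X$ on $\cF$ by
$$\int H\,d\Xi_X=X\int\sum_{\substack{(a,u)\in\cD_1(G)\\ X\le a<2X}}\lambda_uH(G_{a,u})\,d\Xi(G).$$
For an interval $J\subset\tilde I$, \eqref{par2} gives
$$\int\sigma_G(J)\,d\Xi_X\le X\sum_{X\le a<2X}\big(|g_aJ|+W^{-4}\big)\ll|J|+W_X^{-4}.$$
So the induction hypothesis applies to $\varphi_X$ and a constant multiple of $\Xi_X$. By \eqref{scale1} and \eqref{par2},
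$$\int E_i(\varphi,G)\,d\Xi\ll\sum_{X\in\cX}\frac{X^{1-2\theta}}{N^2}\int E_{i-1}(\varphi_X,G)\,d\Xi_X\ll\frac{2^{-\theta i}}{N^2}\sum_{X\in\cX}X^{2s-1}W_X\ll2^{-\theta i}W .$$

It remains to treat $i=0$. In Case I only the blocks $[0,1]$ and $I_1$ contribute, so $E_0(\varphi,G)\ll E_1(\varphi,G)$ and we are done.

Suppose that we are not in Case I. The conditional expectation of $f_X$ at scale $1/X$ is supported where $G\circ\pi\in[0,2/X]$. By Cauchy--Schwarz and \eqref{frost},
$$\|f_X\|_{G,1/L}\ll(L/X)^{\alpha/2}\|f_X\|_{G,1/X}\qquad(L\le X).$$
Since $\theta<\alpha$, Young's inequality bounds the contribution of the tail blocks:
$$\sum_LL^{-\theta}\Big(\sum_{X\ge L}\frac XN\|f_X\|_{G,1/L}\Big)^2\ll\sum_{X\in\cX}\frac{X^{2-\theta}}{N^2}\|f_X\|^2_{G,1/X}.$$
The finite blocks in $\Delta_X$ with a given $L$ are disjoint. Together they contribute
$$\ll(X/N)^2(L/X^2)^\theta\|f_X\|^2_{G,L/X^2}.$$
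Lemma \ref{cluster} therefore gives
$$E_0(\varphi,G)\ll\sum_{X\in\cX}\frac{X^{2-\theta}}{N^2}(1+X^{-\theta}W_X)\,\sigma_G([0,2/X]).$$
By flatness and \eqref{par1}, $\int\sigma_G([0,2/X])\,d\Xi\ll1/X$. Hence
$$\int E_0(\varphi,G)\,d\Xi\ll N^{-2}\sum_{X\in\cX}(X^s+X^{2s-1}W_X)\ll W$$
by \eqref{par1} and \eqref{par2}.
\end{proof}

\subsection{The energy of $U^n\varphi$}

\begin{lem}\label{pull}
Let $n$ be large, suppose that $e^{nP}\le W\le e^{2nP}$, and put $\varrho=\max\{e^{-P},2^{-\theta}\}<1$. For all $F\in\cF$ and $j\ge0$,
$$E_j(U^n\varphi,F)\ll\varrho^{\,j}+e^{-nP}W\varrho^{\,|j-n|}.$$
Moreover $\langle U^n\varphi\rangle_F\ll1$, and $\langle U^n\varphi\rangle_F\gg1$ if $F$ is good.
\end{lem}

\begin{proof}
By \eqref{small}, $W^4\le e^{\kappa n/4}$. The last assertion thus follows from Proposition \ref{GK} and Lemma \ref{dens}. For $j\ge n$, the energy bound follows from \eqref{scale2}, Corollary \ref{flat} and Lemma \ref{local}.

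Let $j<n$. Put $k=n-j-1$ and $S=\sup_{G\in\cF}\langle U^k\varphi\rangle_G$. Proposition \ref{GK} gives $S\ll1+e^{-\kappa k}W^4$. On the other hand, $\langle\varphi\rangle_G\ll W^{1-\alpha/2}$ for all $G$, by Lemma \ref{dens} and \eqref{frost}. So \eqref{decomp} and Corollary \ref{flat} give $S\ll W^{1-\alpha/2}$. The minimum of two numbers is at most their geometric mean with weights $\alpha/16$ and $1-\alpha/16$. Therefore
\begin{equation}\label{Sk}
S\ll1+e^{-\alpha\kappa k/16}W^{1-\alpha/4}\le1+e^{-2kP}W^{1-\alpha/4}.
\end{equation}

Put $f=U^{k+1}\varphi$ and fix $G\in\cF$. Let $J$ be a block with least digit $a_J$. For a large constant $C$, every $u$ with $(a,u)\in\cD_1(G)$ and $I_a\subset J$ extends a word $v\in\cS(C|J|)$. The mean of $(f\one_J)\circ G\circ\pi$ on $[v]$ is
$$\ll S\sum_{\substack{(a,u)\in\cD_1(G)\\ I_a\subset J,\ [u]\subset[v]}}\frac{\lambda_u}{\lambda_v}\,a^{2\theta}\ll Sa_J^{2\theta}.$$
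For a finite block the last step is \eqref{four}. For a tail block, \eqref{four} and \eqref{frost} show that the digits in $[X,2X)$ contribute $O(X^{2\theta}(a_J/X)^\alpha)$ to the sum. This can be summed over dyadic $X\ge a_J$ because $2\theta<\alpha$.

It follows that $\|f\one_J\|^2_{G,|J|}\ll Sa_J^{2\theta}\int_Jf\,d\sigma_G$. For both kinds of block, $|J|^\theta a_J^{2\theta}\asymp L^\theta$, and $L\le a_1$ on $J$. Summing over the blocks that contain a given point gives
$$E_0(f,G)\ll S\int a_1^\theta f\,d\sigma_G .$$

Let $\nu=\int(f\sigma_G)\,d\Xi_j^F(G)$. By \eqref{decomp} its mass is $\asymp\langle U^n\varphi\rangle_F\ll1$. By Lemma \ref{moment},
$$\int a_1^{\alpha/4}f\,d\sigma_G\ll S\sum_{\cD_1(G)}\lambda_ua^{\alpha/4+2\theta}\ll S .$$
Since $\Xi_j^F$ has bounded mass, H\"older's inequality gives $\int a_1^\theta\,d\nu\ll S^{4\theta/\alpha}$. Now use \eqref{scale2}, \eqref{Sk} and $4\theta/\alpha\le\alpha/4$:
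$$E_j(U^n\varphi,F)\ll e^{-jP}S^{1+4\theta/\alpha}\ll e^{-jP}\big(1+e^{-2kP}W\big)\ll e^{-jP}+e^{-nP}We^{-(n-j)P}.$$
This is the required bound.
\end{proof}

Let $O_M(\Psi)=\bigcup_{n\ge M}\bigcup_{w\in\N^n}g_w\big(A_\bt(\Psi(n+1))\big)$. These sets are open, and their intersection lies in $\Et(\Psi)$. Call a probability measure on $\Omega$ \emph{simple} if it has a locally constant density with respect to $\PP$.

\begin{lem}\label{cap}
There is a constant $C_2$, independent of $\Psi$, with the following property. If \eqref{series2} diverges and $F$ is good, then some simple measure $\nu$ satisfies $\cI(\nu)\le C_2$ and $F\pi(\operatorname{supp}\nu)\subset O_0(\Psi)$.
\end{lem}

\begin{proof}
Discard the $n$ with $W_\bt(\Psi(n+1))>e^{2nP}$, since their contribution to the series is finite. For the other $n$, choose $Y_n\ge\Psi(n+1)$ with
$$W_\bt(Y_n)=\max\{W_\bt(\Psi(n+1)),\,e^{nP}\},$$
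and put $\omega_n=e^{nP}/W_\bt(Y_n)$. Then $\sum\omega_n=\infty$. Take a finite set of large such $n$ with $\Sigma=\sum\omega_n\ge1$, and let
$$D=\Sigma^{-1}\sum_n\omega_nU^n\varphi_{\bt,Y_n}.$$
By Lemma \ref{pull}, $\int D\,d\sigma_F\gg1$ and
$$E_j(D,F)^{1/2}\ll\varrho^{\,j/2}+\Sigma^{-1}\sum_n\omega_n^{1/2}\varrho^{\,|j-n|/2}.$$
Young's inequality gives $\sum_jE_j(D,F)\ll1+\Sigma^{-2}\sum\omega_n\le2$.

Define each summand of $D$ to be zero at the endpoints of its cylinders. Then $D$ is lower semicontinuous and vanishes outside $O_0(\Psi)$. So there is a locally constant function $0\le h\le D\circ F\circ\pi$ whose integral is at least half that of $D\circ F\circ\pi$. Normalize $h\PP$ and apply \eqref{levels}.
\end{proof}

\subsection{A Cantor subset of $K\cap\Et(\Psi)$}
We now pass from uniform energy bounds to the limsup set. This step is in the spirit of the large intersection method of Persson and Reeve \cite{PR}.

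Let $h=\sum_vh_v\one_{[v]}\ge0$ be a finite sum over disjoint cylinders, and let $\nu_v$ be probability measures on $\Omega$ with $\cI(\nu_v)\le C$. Let $v\nu_v$ be the image of $\nu_v$ under the map that prefixes $v$. The measure $\nu'=\sum h_v\lambda_v\,v\nu_v$ agrees with $h\PP$ on $[u]$ unless $u$ properly extends some $v$. The proper extensions of $v$ contribute $h_v^2\lambda_v\rho_v^\theta\,\cI(\nu_v)$ to $\cI(\nu')$. Hence
\begin{equation}\label{glue}
\cI(\nu')\le\cI(h\PP)+C\|h\|_\infty^2\max_v\rho_v^\theta .
\end{equation}

Assume that \eqref{series2} diverges, and fix an initial map $F$.

\begin{lem}\label{every}
There is $C_3$ such that, for every word $v$ and every $M$, some simple measure $\nu_v$ satisfies $\cI(\nu_v)\le C_3$ and $F\phi_v\pi(\operatorname{supp}\nu_v)\subset O_M(\Psi)$.
\end{lem}

\begin{proof}
Increase $M$ until every $u$ occurring in $\cD_M(F)$ is longer than $v$. The pairs $(w,u)\in\cD_M(F)$ with $[u]\subset[v]$ satisfy
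$$\sum\lambda_u\,\sigma_{F_{w,u}}([0,1])=\lambda_v,\qquad\sum\lambda_u\le4\lambda_v .$$
So the pairs with $F_{w,u}$ good have total weight at least $\lambda_v/2$. By \eqref{four}, their cylinders $[u]$ cover at least $1/8$ of $[v]$. Choose finitely many disjoint ones that cover at least $1/9$ of $[v]$.

Apply Lemma \ref{cap} to each chosen $F_{w,u}$ and to the function $\Psi(M+\cdot)$. Its series also diverges, and $g_wO_0(\Psi(M+\cdot))\subset O_M(\Psi)$. Identify $[v]$ with $\Omega$, and let $h\le9$ be the normalized indicator of the union of the chosen cylinders. Then \eqref{glue} gives the lemma with $C_3=81(\theta^{-1}+C_2)$.
\end{proof}

Start with $\nu^{(0)}=\PP$. Given a simple measure $\nu^{(M-1)}=h\PP$, write $h=\sum h_v\one_{[v]}$ over all words $v$ of one large length, and insert the measures of Lemma \ref{every}. By \eqref{glue}, if that length is large enough we obtain a simple measure $\nu^{(M)}$ with
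$$\cI(\nu^{(M)})\le\cI(\nu^{(M-1)})+2^{-M},\qquad\operatorname{supp}\nu^{(M)}\subset\operatorname{supp}\nu^{(M-1)}\cap(F\pi)^{-1}O_M(\Psi).$$
Let $\nu$ be a weak limit point of this sequence. By Fatou's lemma $\cI(\nu)<\infty$. The probability measure $\bar\nu=(F\pi)_*\nu$ is supported on a compact subset of $K\cap\Et(\Psi)$.

\subsection{Conclusion}
Let $Q$ run over a grid of intervals of length $r<1$. Write $u\sim Q$ if $u\in\cS(r)$ and $F\phi_u[0,1]$ meets $Q$. The hypothesis of Proposition \ref{lower} gives $\sum_{u\sim Q}\lambda_u\ll r^\delta$. By Cauchy--Schwarz,
$$\bar\nu(Q)^2\ll r^\delta\sum_{u\sim Q}\frac{\nu[u]^2}{\lambda_u}.$$
Each $u$ is related to $O(1)$ intervals $Q$. Therefore
$$\iint\frac{d\bar\nu(x)\,d\bar\nu(y)}{|x-y|^{\delta-\theta}}\ll1+\int_0^1\sum_Q\bar\nu(Q)^2\,r^{\theta-\delta-1}\,dr\ll1+\cI(\nu)<\infty .$$
This proves Proposition \ref{lower}. \qed

\section{Completing the proofs of Theorems \ref{main} and \ref{dim}}

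Let $\delta_0$ solve $\sum_i\rho_i^{\delta_0}=1$, and let $\mu$ be the self-similar measure on $K$ with weights $\lambda_i=\rho_i^{\delta_0}$. Then $\mu([x-r,x+r])\gg r^{\delta_0}$ for $x\in K$ and $r\le1$.

Under the open set condition, $\delta_0=\hdim K$ and also $\mu(J)\ll|J|^{\delta_0}$; see \cite[Chapter 9]{Fa}. Theorem \ref{main} now follows from Propositions \ref{upper} and \ref{lower}.

We turn to Theorem \ref{dim}. By \eqref{rec},
$$\frac1{f_\bt}=\max\Big\{\frac1{f'},\ \frac{t_0}s+\frac{1-s}{s}\cdot\frac1{f'}\Big\}.$$
By induction, $f_\bt$ is positive, continuous and non-decreasing, and $f_\bt(s)\le s/t_{\max}$. For $B<\infty$ let $s^*\in(1/2,1]$ be the unique root of $P(s)=f_\bt(s)\log B$. For $B=\infty$ put $s^*=1/2$. The series \eqref{series2} converges for $s^*<s<1$, and its terms are unbounded for $1/2<s<s^*$.

Put $\delta=\min\{1,\delta_0\}$. Under either hypothesis of the theorem, $\mu(J)\ll_\epsilon|J|^{\delta-\epsilon}$ for every $\epsilon>0$, and so $\hdim K=\delta$. Under exponential separation this is due to Shmerkin. By \cite[Theorem 6.6]{Sh}, the $L^q$-dimensions of $\mu$ equal $\delta$ for all $q>1$, and \cite[Lemma 1.7]{Sh} turns this into the stated bound.

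Let $s_K$ be the largest of $s_\mu$, $1-\delta$, and the threshold given by \eqref{small} for Lebesgue measure, which is self-similar. Propositions \ref{upper} and \ref{lower} for Lebesgue measure show that $\hdim\Et(\Psi)>s_K$ if and only if $s^*>s_K$, and that in this case $\hdim\Et(\Psi)=s^*$. If $\log B\le t_{\max}P(s_K)$, then $f_\bt(s_K)\log B<P(s_K)$, so $s^*>s_K$.

Suppose that $s^*>s_K$. Apply Proposition \ref{lower} with $s\in(s_K,s^*)$ and exponent $\delta-\epsilon$. Letting $\epsilon\to0$ and $s\to s^*$ gives
$$\hdim(K\cap\Et(\Psi))\ge\delta+s^*-1 .$$
The reverse inequality is trivial if $s^*=1$ or $\delta=1$. Otherwise $\delta=\delta_0$, and it follows from Proposition \ref{upper} as $s$ decreases to $s^*$. \qed

\section{Final Comments}\label{final}

One would like \eqref{codim} to hold whenever its right side is positive. This is false, already for the sets of Theorem \ref{old}(b).

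\begin{pro}
Let $K$ consist of the numbers in $[0,1]$ that can be written in base $5$ with the digits $0$ and $4$. For every $\bt\in\R_{>0}^2$ there is $B\in(1,\infty)$ such that, for $\Psi(n)=B^n$,
$$\hdim(K\cap\Et(\Psi))>\hdim K+\hdim\Et(\Psi)-1>0 .$$
\end{pro}

\begin{proof}
Here $\delta=\hdim K=\log2/\log5<1/2$. Let $\tau>2+2t_0^{-1}\log_2B$, and let $(n_k)$ grow sufficiently fast. Consider the points of $K$ whose base $5$ digits vanish at all places in $\bigcup_k(n_k,\tau n_k]$. The free places have lower density $1/\tau$, so these points form a set of dimension $\delta/\tau$.

Each irrational $x$ in this set satisfies $|x-p/q|\le5q^{-\tau}$ for infinitely many reduced fractions. By Legendre's theorem, all but finitely many of them are convergents. Hence $a_{n+1}\gg q_n^{\tau-2}\gg2^{(\tau-2)n/2}$ infinitely often, and $x\in\Et(\Psi)$. Thus, for every $B$,
$$\hdim(K\cap\Et(\Psi))\ge\frac\delta{2+2t_0^{-1}\log_2B}.$$
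By Theorem \ref{old}(b), $\hdim\Et(\Psi)$ decreases continuously and strictly from $1$ to $1/2$ as $B$ increases. So it equals $1-\delta$ at some finite $B_1$. Any $B$ slightly smaller than $B_1$ has the required property.
\end{proof}

This example does not exclude \eqref{codim} for all finite $B$ on a thicker set, such as the middle-third Cantor set. Our method does not decide that question, because it needs $P(s)$ to be small compared with the rate in Theorem \ref{BHZthm}.

Finally, the recursion \eqref{rec} removes the first weight, while the one conjectured in \cite[\S8]{BHKW} removes the last. They can disagree when $m\ge3$. For $\bt=(2,1,1)$, \eqref{rec} gives $f_\bt(s)=s^3/(2s^2-s+1)$. The conjectured exponent is $2s^3/(2s^2+s+1)$, which is strictly smaller on $(1/2,1)$. So that formula overestimates the dimension, as can also be deduced from Theorem \ref{BRthm}.

\end{document}
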